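\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\irr}{irr}
\newcommand{\reg}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\title{A Threshold for Hypergraph Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moshkovitz and Shapira proved that regular partitions of $k$-uniform hypergraphs can be as large as the $k$-th Ackermann function. Their theorem concerns a weak notion called $\reg\delta$-regularity, and it requires $\delta\le 2^{-16^k}$.

We prove an Ackermann-type lower bound of the same level with $\delta=1/2$, for every $k$. This constant is close to best possible. For every $k\ge3$, tower-type bounds suffice when $\delta>2-\sqrt2=0.585\ldots$, and they do not suffice when $\delta<2-\sqrt2$. For $k=3,4$ the number $2-\sqrt2$ is the exact threshold for the $k$-th Ackermann function.
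\end{abstract}

\section{Introduction}

Szemer\'edi's regularity lemma~\cite{Sz} splits the vertices of any graph into boundedly many clusters, most pairs of which span quasirandom graphs. The number of clusters is bounded by a tower function of the error parameter. Gowers~\cite{Go97} showed that a tower is necessary, and Fox and Lov\'asz~\cite{FL} later determined its height for one standard formulation.

The lemma was extended to $3$-uniform hypergraphs by Frankl and R\"odl~\cite{FR}. Versions for $k$-uniform hypergraphs, or \emph{$k$-graphs}, are due to Gowers~\cite{Go07}, to Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RSk,RSc} and to Tao~\cite{Tao}. Their bounds climb the Ackermann hierarchy. Put $\Ack_1(x)=2^x$, and let $\Ack_{k+1}(x)$ be the result of applying $\Ack_k$ to the number $1$ a total of $x$ times. The partitions produced for $k$-graphs have $\Ack_k$-type size.

Moshkovitz and Shapira~\cite{MS} proved that this growth is necessary. They introduced $\reg\delta$-regularity, a notion too weak even for counting triangles. They then constructed $k$-graphs of density at least $2^{-s-k}$ for which every $\reg\delta$-regular partition refining a certain small initial partition has at least $\Ack_k(s)$ clusters. The error parameter in their theorem is $\delta=2^{-16^k}$; their separate treatment of $3$-graphs~\cite{MS3} has $\delta=2^{-73}$. Later work, such as that of Terry~\cite{Te} and of Gishboliner, Shapira and Wigderson~\cite{GSW}, has examined restricted classes of hypergraphs. We know of no improvement in the range of $\delta$.

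Since $\reg\delta$-regularity weakens as $\delta$ grows, the strength of such a theorem depends on how large $\delta$ can be. We show that $\delta$ need not depend on $k$ at all, and that the theorem breaks down at an explicit constant.

\begin{theo}[Main result, informal statement]
For every $k\ge2$, $\reg{1/2}$-regular partitions of $k$-graphs require $\Ack_k$-type many clusters. For every $k\ge3$, the least possible bound for $\reg\delta$-regular partitions is of tower type if $2-\sqrt2<\delta<1$, and at least of $\Ack_{\min\{k,4\}}$-type if $\delta<2-\sqrt2$.
\end{theo}

The formal statements are in Subsection~\ref{sub:formal}. There we also remove the initial partition for every $\delta<1/3$.

\subsection{Obstacles and other features of the proof}

\paragraph{Why did $\delta$ depend on $k$?}
The induction in~\cite{MS} turns a regular partition of a $k$-graph into a regular partition of a $(k-1)$-graph, and each such step takes a root of the error. Some loss is natural here, because $\reg\delta$-regularity only forces half of a cell to be evenly spread. Our induction keeps the cell fixed and descends through the construction instead. Each step is an exact dichotomy, so nothing accumulates. Regularity is then invoked a bounded number of times, whatever the value of $k$.

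\paragraph{Where does $2-\sqrt2$ come from?}
The other half of a cell is unconstrained. One may therefore build each cell of $(k-1)$-tuples from a random half, which makes the cell regular, and a half chosen to suit the hypergraph. Repairing the damage done by the random half costs a $(2-2\delta)/(2-\delta)$ fraction of the edges. This is affordable when $\delta>2-\sqrt2$. Our lower bound shows that no cheaper method gives tower-type bounds.

\paragraph{What is taken from earlier work?}
Using what one side of a bipartite graph has revealed to split the other side exponentially finely is Gowers' idea~\cite{Go97}. Letting $(k-1)$-tuples form one side, and nesting the scales to obtain Ackermann growth, are ideas of~\cite{MS}. We implement them with hash functions in the sense of Carter and Wegman~\cite{CW}. Our witnesses to irregularity are edge sets concentrated on few vertices; degree obstructions of a related kind were studied for graphs by Garbe and Hladk\'y~\cite{GH}. The geometric class sizes in Subsection~\ref{sub:remove} follow an idea of Pyber, R\"odl and Szemer\'edi~\cite{PRS}.

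\paragraph{What is left open?}
For $k\ge5$ we place the threshold for $\Ack_k$-type bounds in $[1/2,\,2-\sqrt2]$, but we do not determine it. We do not treat the endpoint $\delta=2-\sqrt2$. Also, our density is $(k2^s)^{-C}$ for an absolute constant $C$, against $2^{-s-k}$ in~\cite{MS}. For small density $p$ both theorems give $\Ack_k(\Omega(\log 1/p))$, but we have not optimized the implied constant.

\subsection{Paper overview}
Section~\ref{sec:def} contains the definitions, the formal results and the core lemma. The lower bounds are proved in Section~\ref{sec:LB}, and the core lemma in Section~\ref{sec:core}. Section~\ref{sec:UB} constructs regular partitions of tower size above the threshold. Apart from the inequalities of Chernoff and Hoeffding, the proofs are self-contained.

\section{$\reg\delta$-regularity and Proof Overview}\label{sec:def}

\subsection{Preliminary definitions}

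The definitions below are those of~\cite{MS}, in shorter notation. We identify graphs and hypergraphs with their edge sets, and write $\mathcal Q\prec\PP$ if $\mathcal Q$ refines $\PP$.

\begin{definition}
A bipartite graph on $(A,Z)$ is \emph{$\reg\delta$-regular} if $d(A',Z')\ge\frac12d(A,Z)$ whenever $A'\sub A$, $Z'\sub Z$, $|A'|\ge\delta|A|$ and $|Z'|\ge\delta|Z|$. Here $d$ denotes edge density.
\end{definition}

An \emph{$m$-partition} $\PP$ of a vertex set consists of partitions $\PP^{(1)},\dots,\PP^{(m)}$, whose members are called \emph{cells}. The cells of $\PP^{(1)}$ partition the vertices and are also called \emph{clusters}. For $d\ge2$, the cells of $\PP^{(d)}$ partition the $d$-sets that meet $d$ distinct clusters, subject to two conditions. All members of a cell $F$ meet the same clusters $Z_1,\dots,Z_d$. For each $j$, deleting the vertex in $Z_j$ sends all members of $F$ into one cell $E_j\in\PP^{(d-1)}$.

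Thus $F$ can be viewed as a bipartite graph on $(E_j,Z_j)$. We call $\PP$ \emph{$\reg\delta$-good} if all these graphs, over all $F$ and $j$, are $\reg\delta$-regular.

Let $H$ be a $k$-partite $k$-graph with classes $V_1,\dots,V_k$. Its density is $|H|/\prod_j|V_j|$. For $J\sub[k]$ put $X_J=\prod_{j\in J}V_j$, and write $J-j$ for $J\sm\{j\}$. A \emph{$J$-cell} is a cell contained in $X_J$. Let $G_H^i$ be $H$ viewed as a bipartite graph on $(X_{[k]-i},V_i)$.

\begin{definition}
A \emph{$\reg\delta$-regular partition} of $H$ is a $\reg\delta$-good $(k-1)$-partition $\PP$ with $\PP^{(1)}\prec\{V_1,\dots,V_k\}$ and the following property. For each $i$, after adding or deleting at most $\delta|H|$ edges, $G_H^i$ is $\reg\delta$-regular on $(F,Z)$ for every $([k]-i)$-cell $F$ and every cluster $Z\sub V_i$.
\end{definition}

A $\reg\delta$-regular partition is also $\reg{\delta'}$-regular for all $\delta'\ge\delta$.

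\subsection{Formal statement of the results}\label{sub:formal}

\begin{theo}[Main result]\label{thm:main}
There is an absolute constant $C$ such that for all $k\ge2$ and $s\ge1$ there are a $k$-partite $k$-graph $H$, with classes of equal size and density at least $(k2^s)^{-C}$, and a partition $\VV_0$ of $V(H)$ with $|\VV_0|\le k+C$, for which the following holds. Every $\reg{1/2}$-regular partition $\PP$ of $H$ with $\PP^{(1)}\prec\VV_0$ has $|\PP^{(1)}|\ge\Ack_k(s)$.
\end{theo}

\begin{theo}\label{thm:var}
Allowing $C$ to depend on $\delta$, but not on $k$ or $s$, Theorem~\ref{thm:main} holds for $\reg\delta$-regular partitions in each of the following forms.
\begin{enumerate}
\item[(i)] For $\delta<2-\sqrt2$, with the bound $\Ack_{\min\{k,4\}}(s)$.
\item[(ii)] For $\delta<1$, with the bound $\Ack_2(s)$.
\item[(iii)] For $\delta<1/3$, with the bound $\Ack_k(s)$ and no initial partition $\VV_0$. Here the classes may have different sizes.
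\end{enumerate}
\end{theo}

\begin{theo}\label{thm:UB}
For $k\ge3$ and $\delta>2-\sqrt2$ there is $C=C(k,\delta)$ with the following property. Let $H$ be a $k$-partite $k$-graph with classes of equal size and density $p>0$, and let $\VV_0$ be a partition of $V(H)$. Then $H$ has a $\reg\delta$-regular partition with $\PP^{(1)}\prec\VV_0$ and at most $\Ack_2(C(p^{-2}+|\VV_0|))$ cells in total.
\end{theo}

\subsection{The core lemma and proof overview}

\begin{lemma}\label{lem:hash}
Let $b\ge1$, $n\ge b+3$ and $L=2^{n-b-3}$. There are maps $h^b_\sigma\colon\{0,1\}^L\to\{0,1\}^b$, indexed by \emph{seeds} $\sigma\in\{0,1\}^n$, such that any two distinct strings have the same image for at most a $2^{1-b}$ fraction of the seeds.
\end{lemma}

We fix such a family for every $b$ and $n$. Shorter strings are padded with zeros before hashing; we only compare strings of equal length.

\begin{lemma}[Core lemma]\label{lem:core}
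Let $\Omega$ be a finite probability space, let $a\colon\Omega\to A$ be a map to a finite set, and let $\mathcal A$ be a partition of $A$. For $1\le t\le S$, consider a \emph{message} $M_t\colon A\to\{0,1\}^{L_t}$ and a \emph{seed} $\sigma_t\colon\Omega\to\{0,1\}^{m_t}$, where $L_t\le2^{m_t-b-3}$. Suppose that each $\sigma_t$ is uniform conditioned on any value of $a$.

Then for every $\tau>0$ there is an \emph{exceptional} subset of $\Omega$, of probability at most $2^{1-b}/\tau$, with the following property. Suppose that $G\sub\Omega$ has no exceptional point, that $a(G)\sub A_0\in\mathcal A$, and that
\[
M_1,\dots,M_{t-1},\qquad \sigma_t,\qquad h^b_{\sigma_t}(M_t)
\]
are constant on $G$. Then either $M_t$ is constant on $G$, or $|a(G)|<2\tau|A_0|$.
\end{lemma}

Here and below, a function on $A$ is regarded as a function on $\Omega$ by composing it with $a$.

Our vertices will carry long bit strings, and the edges of $H$ will be defined by hash equations. Take a cell $F$ of $(k-1)$-tuples and a cluster $Z$. We use the core lemma repeatedly to show that the edges between $F$ and $Z$ agree on longer and longer prefixes. If there are few clusters, this must stop. When it does, either the edges are concentrated on a tiny set, or they all meet one special subset of $F$, which we call a dead end. The regularity of $F$ itself keeps dead ends small. In both cases many edges must be changed to make $(F,Z)$ regular.

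\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:var}}\label{sec:LB}

We first prove a lower bound of $\Ack_{r+1}(s)$ in three cases:
\begin{enumerate}
\item[(A)] $\delta=1/2$ and $r=k-1$;
\item[(B)] $1/2\le\delta<2-\sqrt2$, $k\ge3$ and $r=\min\{k,4\}-1$;
\item[(C)] $1/2\le\delta<1$ and $r=1$.
\end{enumerate}
By monotonicity in $\delta$, these give Theorem~\ref{thm:main} and parts (i) and (ii) of Theorem~\ref{thm:var}.

Let $\eta>0$ be sufficiently small in terms of $\delta$, and put $\tau=\eta^2$. The constant in $O(\eta)$ always depends on $\delta$ alone. A subset of $A\times Z$ is \emph{thin} if its projection to $A$ has size less than $2\tau|A|$, or its projection to $Z$ has size less than $2\tau|Z|$. We use two elementary claims, proved in Subsection~\ref{sub:deferred}.

\begin{claim}\label{cl:avoid}
Let $\Gamma$ be a $\reg\delta$-regular graph on $(A,Z)$ with $|A|\ge1/\eta$, and let $\Theta$ be a union of at most $1/\eta$ thin sets. If $\delta\le\nu\le1$ and $\varphi\colon A\to[0,1]$ has mean at least $\nu-O(\eta)$, then
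\[
\sum_{(a,z)\in\Gamma\sm\Theta}\varphi(a)\ge\big(\nu/2-O(\eta)\big)|\Gamma|.
\]
In particular, $|\Gamma\cap\Theta|\le(1/2+O(\eta))|\Gamma|$.
\end{claim}

\begin{claim}\label{cl:num}
Let $g(\pi)=2\pi^2/(1+\pi)$. If $\pi_1\ge\pi_2\ge\dots\ge0$ is a finite sequence with
\[
\textstyle\sum_i\pi_i\le1,\qquad \pi_1\le\frac12,\qquad \pi_1+\pi_2\le\frac34,\qquad \pi_1+\frac23(\pi_2+\pi_3)\le\frac34,
\]
then $\sum_i g(\pi_i)\le 22/45$.
\end{claim}

\subsection{The construction}

\paragraph{Parameters.}
Put $\zeta=\eta$; we will use a smaller $\zeta$ in Subsection~\ref{sub:remove}. Choose integers $b$ and $\ell_0\ge4$, depending only on $\eta$, such that $2^{1-b}\le\eta\tau$ and $2\ell+2b\le2^{\ell-b-3}$ for all $\ell\ge\ell_0$. Then choose $B\ge b$ and $n_0>\ell_0$ such that, for all $n\ge n_0$,
\begin{equation}\label{eq:par}
2k3^k\,2^{1-B}\le\zeta\tau/2,\qquad 4kB\,2^{n/2}\le2^{n-B-3},\qquad n2^{-n}\le\zeta\tau/2 .
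\end{equation}
We can take $B,n_0\le C_1k$, where $C_1$ depends only on $\eta$ and $\zeta$.

\paragraph{Blocks.}
Let $f_1(n)=n+1$, and let $f_{d+1}(n)$ be the result of applying $f_d$ to $n$ a total of $2^{\lfloor n/2\rfloor}$ times. These functions are increasing. For $d\ge2$ and $n\ge1$ we have $f_d(4n)\ge4\Ack_{d-1}(n)$. Indeed, $f_2(4n)=4n+4^n$, and $f_{d+1}(4n)$ is at least the $n$-th iterate of $f_d$ at $4$. Put $n_i=f_{r+1}(n_{i-1})$ for $1\le i\le s$, and $N=n_s$. Then
\begin{equation}\label{eq:N}
N\ge4\Ack_{r+1}(s).
\end{equation}
For $1\le d\le r+1$, cut $(n_0,N]$ into consecutive intervals of the form $(n,f_d(n)]$, called \emph{$d$-blocks}. A $(d+1)$-block $(n,n']$ is a union of $2^{\lfloor n/2\rfloor}$ $d$-blocks.

\paragraph{Colors.}
Consider strings $x_1,\dots,x_r\in\{0,1\}^N$. Write $x_j[U]$ for the restriction of $x_j$ to $U$, and $x_j[\le n]$ for its prefix of length $n$. Put $x_I[\le n]=(x_j[\le n])_{j\in I}$.

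For each nonempty $I\sub[r]$ and each $|I|$-block $U=(n,n']$ we define a \emph{color} $c_I(U)$. If $I=\{j\}$, it is the single bit $x_j[U]$. If $|I|\ge2$, it is the list, over all $j\in I$, of the two values
\begin{equation}\label{eq:color}
h^B_{x_j[\le n]}\big(c_{I-j}[U]\big)\qquad\text{and}\qquad h^B_{x_i[\le n']}\big(x_j[U]\big),\quad\text{where } i=\min(I-j).
\end{equation}
Here $c_{I-j}[U]$ is the concatenation of the colors $c_{I-j}(U')$ over the $(|I|-1)$-blocks $U'\sub U$. A color has at most $2kB$ bits, so~\eqref{eq:par} shows that the messages in~\eqref{eq:color} are short enough for their seeds. By induction, $c_I(U)$ is determined by $x_I[\le n']$.

\paragraph{The hypergraph.}
Put $\ell_t=\min\{2\ell_{t-1},rn_0\}$ until the first index $t_0\ge1$ with $\ell_{t_0}=rn_0$. Then put $\ell_{t_0+i}=rn_i$ for $1\le i\le s$, and $S=t_0+s$.

Interleave the bits of $x_1,\dots,x_r$, and let $\xi_t$ be the first $\ell_t$ bits of the result. Thus $\xi_{t_0+i}$ encodes $x_{[r]}[\le n_i]$. For $t\le t_0$ let $M_t=\xi_t$. For $1\le i\le s$, let $M_{t_0+i}$ be the concatenation of the colors $c_{[r]}(U)$ over the $r$-blocks $U\sub(n_{i-1},n_i]$.

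The vertex classes are as follows.
\begin{itemize}
\item For $j\le r$, a vertex of $V_j$ carries a string $x_j\in\{0,1\}^N$.
\item A vertex of $V_1$ also carries $u_1,\dots,u_{S+1}\in\{0,1\}^{2b}$.
\item A vertex of $V_k$ carries $y_t\in\{0,1\}^{\ell_t}$ for $0\le t\le S$, and $v_1,\dots,v_{S+1}\in\{0,1\}^{2b}$.
\end{itemize}
We add unused bits so that all $k$ classes have the same size, which is at least $2^N$. Each combination of the data occurs exactly once.

The elements $x$ of $X=X_{[k-1]}$ are called \emph{rows}, and the elements $y$ of $V_k$ are called \emph{columns}. The pair $(x,y)$ is an edge of $H$ if and only if
\begin{equation}\label{eq:edge}
\Big(h^b_{y_{t-1}}(M_t,u_{t+1}),\ h^b_{\xi_t}(y_t,v_{t+1})\Big)=u_t\oplus v_t\qquad\text{for all }1\le t\le S.
\end{equation}
These messages are short enough by the choice of $\ell_0$ and by~\eqref{eq:par}. The partition $\VV_0$ splits $V_1$ according to $u_1$, splits $V_k$ according to $(y_0,v_1)$, and leaves the other classes whole.

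Given all the other data, the equations~\eqref{eq:edge} determine $v_S,\dots,v_1$ in turn. In the same way they can be solved uniquely for $u_S,\dots,u_1$. So $H$ has density $2^{-2bS}$, and a uniformly random edge $(x,y)$ has the following properties:
\begin{equation}\label{eq:unif}
\text{$x$ and $y$ are each uniform;\quad $y_{t-1}$ is uniform given $x$;\quad $\xi_t$ is uniform given $y$.}
\end{equation}
Since $t_0\le1+\log_2(C_1k^2)$, the density and $|\VV_0|$ are as required.

\subsection{Key inductive proof}\label{sub:key}

Suppose for a contradiction that $\PP$ is a $\reg\delta$-regular partition of $H$ with $\PP^{(1)}\prec\VV_0$ and $|\PP^{(1)}|<\Ack_{r+1}(s)$. By~\eqref{eq:N} there are fewer than $N$ clusters.

Let $j\in I\sub J\sub[k-1]$, where $I\sub[r]$ and $|I|\ge2$. For each such triple we apply Lemma~\ref{lem:core} twice, with $\Omega=X$ uniform and hash length $B$. In both applications the index $t$ runs through the $|I|$-blocks $U=(n,n']$ in increasing order.
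\begin{enumerate}
\item[(a)] The map $a$ is the projection to $X_{J-j}$, which is partitioned into cells. The messages are $c_{I-j}[U]$ and the seeds are $x_j[\le n]$.
\item[(b)] The map $a$ is the projection to $V_j$, which is partitioned into clusters. The messages are $x_j[U]$ and the seeds are $x_{\min(I-j)}[\le n']$.
\end{enumerate}
A row is \emph{clean} if it is exceptional in none of these applications and each of its vertices lies in a cluster of size at least $1/\tau$. There are at most $2k3^k$ applications, and at most $N/\tau$ vertices lie in smaller clusters. So by~\eqref{eq:par}, all but a $\zeta$ fraction of the rows are clean.

A nonempty $\reg\delta$-regular graph on $(A,Z)$ has at least $(1-\delta)|Z|$ edges, since fewer than $\delta|Z|$ vertices of $Z$ are isolated. Hence every cell containing a projection of a clean row has size at least $1/\eta$. This verifies the size hypothesis in all our uses of Claim~\ref{cl:avoid}.

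\begin{definition}
A set $G$ of clean rows is \emph{$I$-stuck} if there is an $|I|$-block $U=(n,n']$ such that $x_I[\le n]$ and $c_I(U)$ are constant on $G$, but $x_I[\le n']$ is not.
\end{definition}

No set is $I$-stuck when $|I|=1$, since the color is then the next bit.

Suppose that the projection of $G$ to $X_J$ lies in one $J$-cell. We then say that $G$ lies \emph{over} this cell, and we write $\mu_J(G)$ for the fraction of the cell that the projection occupies. For $j\in J$, the cell is a bipartite graph between a $(J-j)$-cell and a cluster of $V_j$. We call $G$ \emph{$(J,j)$-thin} if its projection is thin in this bipartition.

\begin{lemma}[Descent]\label{lem:descent}
Let $I\sub J\sub[k-1]$, and let $G$ be an $I$-stuck set lying over a $J$-cell. For every $j\in I$, the set $G$ is $(J,j)$-thin or $(I-j)$-stuck.

Consequently $G$ is $(J,j)$-thin for at least one $j\in I$. If $|I|\in\{2,3\}$, this holds for at least two values of $j\in I$.
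\end{lemma}

\begin{proof}
Let $U=(n,n']$ witness that $G$ is $I$-stuck, and suppose that neither alternative holds. Since $x_I[\le n]$ is constant on $G$, so are all the messages preceding $U$ in (a) and (b). Since $c_I(U)$ is constant, so are both values in~\eqref{eq:color}.

The seed $x_j[\le n]$ is constant and $G$ is not $(J,j)$-thin. So application (a) shows that $c_{I-j}[U]$ is constant on $G$. Go through the $(|I|-1)$-blocks inside $U$ in order. As $G$ is not $(I-j)$-stuck, the constant prefix of $x_{I-j}$ extends through each of them. Hence $x_{I-j}[\le n']$ is constant.

The seed in application (b) is therefore constant, and we conclude that $x_j[U]$ is constant too. So $x_I[\le n']$ is constant, a contradiction.

The first consequence follows by induction on $|I|$, with $J$ fixed. If $|I|=2$, the second alternative is impossible, so both values of $j$ work. If $|I|=3$ and some $j$ fails, then $G$ is $(I-j)$-stuck, so the other two work.
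\end{proof}

\begin{claim}\label{cl:weights}
Let $I\sub J\sub[k-1]$, and let $G_1,G_2,G_3$ lie over the same $J$-cell. Suppose that $G_1$ is $I$-stuck, and that each of $G_2,G_3$ is $I$-stuck or empty. Then:
\begin{enumerate}
\item[(1)] $\mu_J(G_1)\le\frac12+O(\eta)$.
\item[(2)] If $\delta=\frac12$, then $\mu_J(G_1\cup G_2)\le\frac34+O(\eta)$.
\item[(3)] If $\delta=\frac12$, $J=[k-1]$ and the sets are disjoint, then $\mu_J(G_1)+\frac23\mu_J(G_2\cup G_3)\le\frac34+O(\eta)$.
\end{enumerate}
\end{claim}

\begin{proof}
By Lemma~\ref{lem:descent}, $G_1$ is $(J,j)$-thin for some $j\in I$. View the $J$-cell as a graph $\Gamma$ between a $(J-j)$-cell $A$ and a cluster. It is $\reg\delta$-regular because $\PP$ is good, so Claim~\ref{cl:avoid} gives~(1).

For (2) and (3), consider the two or three sets in question. Let $\Theta$ be the union of the projections to $X_J$ of those that are $(J,j)$-thin. The others are $(I-j)$-stuck by Lemma~\ref{lem:descent}. Let $A_0\sub A$ be the union of their projections to $X_{J-j}$.

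In (2) we have $|A_0|\le(\frac12+O(\eta))|A|$, by (1) applied to $I-j$ and $J-j$. Apply Claim~\ref{cl:avoid} with $\varphi=1_{A\sm A_0}$ and $\nu=\frac12$. It shows that at least a $\frac14-O(\eta)$ fraction of $\Gamma$ lies outside the projection of $G_1\cup G_2$.

In (3) we have $|A_0|\le(\frac34+O(\eta))|A|$, by (2) applied to $I-j$ and $J-j$. So $\varphi=1-\frac23\cdot1_{A_0}$ has mean at least $\frac12-O(\eta)$. In the sum in Claim~\ref{cl:avoid}, a member of $G_1$ contributes nothing and a member of $G_2\cup G_3$ contributes at most $\frac13$. Hence $1-\mu_J(G_1)-\frac23\mu_J(G_2\cup G_3)\ge\frac14-O(\eta)$.
\end{proof}

\subsection{Putting everything together}\label{sub:together}

\paragraph{Dead ends.}
Let $F$ be a $[k-1]$-cell. We split its clean rows in $S$ stages, starting from a single surviving part. At stage $t$, split each surviving part according to the value of $M_t$. A resulting part survives if $\xi_t$ is constant on it. Otherwise it is a \emph{dead end}, and it is not split further. The \emph{weight} of a dead end is the fraction of $F$ that it occupies.

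Dead ends are pairwise disjoint, and each of them is $[r]$-stuck. Indeed, none arises at a stage $t\le t_0$, where $M_t=\xi_t$. On a dead end from stage $t_0+i$, the prefix $x_{[r]}[\le n_{i-1}]$ is constant, and so are the colors $c_{[r]}(U)$ for $U\sub(n_{i-1},n_i]$. The prefix $x_{[r]}[\le n_i]$ is not constant. The first $r$-block in which constancy fails is the required witness.

\paragraph{Clean edges.}
Apply Lemma~\ref{lem:core} twice more, with $\Omega=H$ uniform and hash length $b$. This is allowed by~\eqref{eq:unif}.
\begin{enumerate}
\item[(c)] The map $a$ gives the row, and $X$ is partitioned into cells. The messages are $(M_t,u_{t+1})$ and the seeds are $y_{t-1}$.
\item[(d)] The map $a$ gives the column, and $V_k$ is partitioned into clusters. The messages are $(y_t,v_{t+1})$ and the seeds are $\xi_t$.
\end{enumerate}
Call a column \emph{heavy} if at least a $\tau$ fraction of its cluster shares its value of $y_S$. Each cluster has at most $1/\tau$ such values, so the fraction of heavy columns is at most $N2^{-N}/\tau\le\zeta$.

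An edge is \emph{clean} if its row is clean, its column is not heavy, and it is exceptional in neither (c) nor (d). All but a $4\eta$ fraction of the edges are clean.

\begin{claim}\label{cl:top}
Let $F$ be a $[k-1]$-cell and $Z\sub V_k$ a cluster. Let $G\sub F\times Z$ be a set of clean edges on which $u_1$, $y_0$ and $v_1$ are constant. Then $G$ is thin, or all of its rows lie in one dead end.
\end{claim}

\begin{proof}
Suppose that neither holds. We show by induction on $t$ that $(M_t,u_{t+1})$ and $(y_t,v_{t+1})$ are constant on $G$, and that the rows of $G$ lie in a part that survives stage $t$.

At step $t$ we know that $u_t$, $v_t$, $y_{t-1}$ and all earlier messages are constant. By~\eqref{eq:edge}, both hash values with index $t$ are constant. As $G$ is not thin, (c) shows that $(M_t,u_{t+1})$ is constant. So the rows of $G$ lie in one part of stage $t$. This part is not a dead end, so $\xi_t$ is constant. Now (d) shows that $(y_t,v_{t+1})$ is constant.

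In the end $y_S$ is constant on $G$. The columns of $G$ are not heavy, so they form less than a $\tau$ fraction of $Z$. Thus $G$ is thin, a contradiction.
\end{proof}

\paragraph{Counting the changed edges.}
Let $H'$ differ from $G_H^k$ in at most $\delta|H|$ edges and be $\reg\delta$-regular on every pair $(F,Z)$. Define
\[
\kappa_0=\frac{2-3\delta}{2-\delta},\qquad
\kappa(\pi)=\begin{cases}(1-\pi)/(1+\pi)&\text{if }0\le\pi\le1-\delta,\\ \kappa_0&\text{if }\pi>1-\delta.\end{cases}
\]
Since $\delta\ge1/2$, we have $\kappa_0\le\kappa(\pi)\le1$.

Fix a pair $(F,Z)$ whose set $G$ of clean edges is nonempty. Claim~\ref{cl:top} applies to $G$, because $\PP^{(1)}\prec\VV_0$. Put $\Gamma=H'\cap(F\times Z)$, $\alpha=|\Gamma\sm G|$ and $\beta=|\Gamma\cap G|$. We apply Claim~\ref{cl:avoid} to $\Gamma$ in one of three ways.
\begin{itemize}
\item If $G$ is thin, put $\pi=0$. Taking $\Theta=G$ and $\varphi=1$ gives $\alpha\ge(\frac12-O(\eta))(\alpha+\beta)$.
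\item If the rows of $G$ lie in a dead end of weight $\pi\le1-\delta$, let $\varphi$ be the indicator of its complement. This gives $\alpha\ge(\frac{1-\pi}2-O(\eta))(\alpha+\beta)$.
\item If they lie in a dead end of weight $\pi>1-\delta$, let $\varphi$ be $2\delta-1$ on the dead end and $1$ elsewhere. By Claim~\ref{cl:weights}(1), the mean of $\varphi$ is at least $\delta-O(\eta)$. This gives $\alpha+(2\delta-1)\beta\ge(\frac\delta2-O(\eta))(\alpha+\beta)$.
\end{itemize}
Each inequality rearranges to $\alpha\ge(\kappa(\pi)-O(\eta))\beta$. As $\kappa\le1$, we obtain
\[
|\Gamma\triangle G|=\alpha+|G|-\beta\ge(\kappa(\pi)-O(\eta))|G|.
\]

The left sides sum to at most $(\delta+4\eta)|H|$ over all pairs. Let $\pi(x)$ be the weight of the dead end containing the row $x$, or $0$ if there is none. On the right side, each clean edge $(x,y)$ contributes at least $\kappa(\pi(x))-O(\eta)$. The row of a random edge is uniform, so
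\begin{equation}\label{eq:final}
\delta+O(\eta)\ \ge\ \mathbb E_{x\in X}\,\kappa(\pi(x))\ \ge\ 1-\max_F\gamma(F),\qquad\text{where }\ \gamma(F)=\sum_i\pi_i\big(1-\kappa(\pi_i)\big).
\end{equation}
Here $\pi_1\ge\pi_2\ge\cdots$ are the weights of the dead ends of $F$. It remains to bound $\gamma(F)$.

\paragraph{Case (A).}
Here $\pi(1-\kappa(\pi))\le g(\pi)$. By Claim~\ref{cl:weights}, the weights satisfy the hypotheses of Claim~\ref{cl:num} after scaling by a factor $1-O(\eta)$. Since $0\le g'\le2$, it follows that $\gamma(F)\le22/45+O(\eta)$. Then~\eqref{eq:final} gives $1/2+O(\eta)\ge23/45$, which is false for small $\eta$.

\paragraph{Case (B).}
If $\pi_1\le1/4$, then $\gamma(F)\le2/5$. Suppose that $\pi_1>1/4$. Dead ends of weight below $\eta$ contribute $O(\eta)$ in total, so we discard them. At most $1/\eta$ remain.

Put $J=[k-1]$. By Lemma~\ref{lem:descent}, each dead end is $(J,j)$-thin for at least two values $j\in[r]$. Choose two such values $j,j'$ for the largest dead end. Since $r\le3$, every other dead end is $(J,j)$-thin or $(J,j')$-thin.

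By Claim~\ref{cl:avoid}, the remaining $(J,j)$-thin dead ends have total weight at most $\frac12+O(\eta)$, and the same holds for $j'$. So those other than the largest have total weight at most $1-2\pi_1+O(\eta)$, and each has weight at most $\frac14+O(\eta)$. Therefore
\[
\gamma(F)\le(1-\kappa_0)\pi_1+\tfrac25(1-2\pi_1)+O(\eta)\le\max\Big\{\frac{\delta}{2-\delta},\frac25\Big\}+O(\eta).
\]
Now~\eqref{eq:final} gives $\delta+O(\eta)\ge\min\{\frac{2-2\delta}{2-\delta},\frac35\}$. But $\delta<3/5$, and the inequality $\delta<\frac{2-2\delta}{2-\delta}$ is equivalent to $\delta^2-4\delta+2>0$, which holds as $\delta<2-\sqrt2$. This is a contradiction for small $\eta$.

\paragraph{Case (C).}
No set is $\{1\}$-stuck, so there are no dead ends. Hence~\eqref{eq:final} gives $\delta+O(\eta)\ge1$, which is again false.

This proves Theorem~\ref{thm:main} and parts (i) and (ii) of Theorem~\ref{thm:var}. \qed

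\subsection{Removing the initial partition}\label{sub:remove}

We now prove Theorem~\ref{thm:var}(iii), writing $\delta'<1/3$ for its error parameter. Use the construction of case (A), with $\eta$ small in terms of $\delta'$.

Number the parts of $\VV_0$ inside $V_1$ as $1,2,\dots$, and do the same inside $V_k$. The number of its part is the \emph{type} of a vertex. A row has the type of its vertex in $V_1$. All types are at most some $K$ depending only on $\eta$. Put
\[
D=\lceil\eta^{-3}\rceil+1,\qquad Q=D^{2K},\qquad \zeta=\eta D^{-K}.
\]

Replace each vertex of type $i$ in $V_1\cup V_k$ by $D^iQ$ copies. Give the copies tags in $\mathbb Z_Q$, using each tag $D^i$ times. A copy of an edge with row type $i$ and column type $i'$ is kept if and only if its two tags are congruent modulo $D^{i+i'}$. Call the resulting $k$-graph $H^*$. Its density is at least $D^{-2K}$ times that of $H$, as required.

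Let $y$ be a neighbor in $H$ of a row $x$ of type $i$. Each copy of $x$ is adjacent to exactly $Q/D^i$ copies of $y$, whatever the type of $y$. The same holds with rows and columns exchanged. So the two conditional statements in~\eqref{eq:unif} remain true for $H^*$. Moreover, the row of a random edge is uniform given its type, and its distribution is at most $D^K$ times the uniform one. The same is true of the column.

Suppose that $H^*$ has a $\reg{\delta'}$-regular partition with fewer than $\Ack_k(s)$ clusters. This partition is also $\reg{1/2}$-regular. The strings $x_j$ of a uniform row are still independent and uniform, and $y_S$ is still uniform for a uniform column. So Subsection~\ref{sub:key} and Claim~\ref{cl:top}, which did not use $\VV_0$, apply as before. By the choice of $\zeta$, all but a $4\eta$ fraction of the edges are clean.

We add two requirements to the definition of a clean edge $(x,y)$. Less than a $\tau$ fraction of the cell of $x$ may have smaller type than $x$, and less than a $\tau$ fraction of the cluster of $y$ may have smaller type than $y$. Let $R_i$ be the set of rows of type $i$, and $R_{<i}$ the set of rows of smaller type. Given that $x\in R_i$, the first fraction has expectation
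\[
\sum_F\frac{|F\cap R_i|}{|R_i|}\cdot\frac{|F\cap R_{<i}|}{|F|}\le\frac{|R_{<i}|}{|R_i|}\le\frac1{D-1}\le\eta\tau .
\]
Columns are treated in the same way. By Markov's inequality, we lose at most a further $2\eta$ fraction of the edges.

Let $G$ be the set of clean edges in a pair $(F,Z)$. The edges of $G$ whose row type is not the largest one occurring in $G$ form a thin set, and likewise for columns. On the remaining edges $u_1$, $y_0$ and $v_1$ are constant, so Claim~\ref{cl:top} applies to them. Thus, apart from three thin sets, the edges of $G$ have their rows in at most one dead end.

This dead end has weight at most $\frac12+O(\eta)$. Apply Claim~\ref{cl:avoid} with $\nu=\frac12$ and with $\varphi$ the indicator of its complement. In the notation of Subsection~\ref{sub:together}, we get $\alpha\ge(\frac14-O(\eta))(\alpha+\beta)$. Hence $|\Gamma\triangle G|\ge(\frac13-O(\eta))|G|$. Summing over all pairs gives $\delta'\ge\frac13-O(\eta)$, a contradiction. \qed

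\subsection{Deferred proofs}\label{sub:deferred}

\begin{proof}[Proof of Claim~\ref{cl:avoid}]
There are sets $A_1\sub A$ and $Z_1\sub Z$, each of relative size at most $2\eta$, such that every member of $\Theta$ meets $A_1\cup Z_1$. Put $\varphi_1=\varphi\cdot1_{A\sm A_1}$ and $\varphi_2=\varphi_1+\epsilon(1-\varphi_1)$. Since $\delta<1$, we can choose $\epsilon=O(\eta)$ so that the mean $m$ of $\varphi_2$ is at least $\delta+\eta$. Also $m\ge\nu-O(\eta)$.

Lay half-open intervals of lengths $\varphi_2(a)$, for $a\in A$, end to end on the real line. Let $A'$ consist of those $a$ whose interval meets a uniformly random translate of $\mathbb Z$. Then $a\in A'$ with probability $\varphi_2(a)$, and we always have $|A'|\ge m|A|-1\ge\delta|A|$. Applying regularity to $(A',Z\sm Z_1)$ and taking expectations gives
\[
\sum_{(a,z)\in\Gamma,\ z\notin Z_1}\varphi_2(a)\ge\tfrac12m(1-2\eta)|\Gamma|.
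\]
Replacing $\varphi_2$ by $\varphi_1$ loses at most $\epsilon|\Gamma|$. After this replacement, no member of $\Theta$ contributes to the sum.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:num}]
If $\pi_1\le9/28$, the sum is at most $2\pi_1/(1+\pi_1)\le18/37<22/45$. Otherwise, let $q=(q_1,q_2,q_3,q_4,0,\dots)$ be the nonnegative sequence whose first four partial sums are
\[
\pi_1,\qquad\min\{2\pi_1,\tfrac34\},\qquad\tfrac98-\tfrac12\pi_1,\qquad1.
\]
Every partial sum of $q$ is at least the corresponding partial sum of $(\pi_i)$. The function $g$ is convex and increasing, so summation by parts gives
\[
\sum_i\big(g(q_i)-g(\pi_i)\big)\ge\sum_ig'(\pi_i)(q_i-\pi_i)\ge0.
\]
The sequence $q$ is an affine function of $\pi_1$ on each of $[\frac9{28},\frac38]$ and $[\frac38,\frac12]$. By convexity it suffices to check the three endpoints, where $q$ equals
\[
(\tfrac9{28},\tfrac9{28},\tfrac9{28},\tfrac1{28}),\qquad(\tfrac38,\tfrac38,\tfrac3{16},\tfrac1{16}),\qquad(\tfrac12,\tfrac14,\tfrac18,\tfrac18).
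\]
The first gives $\sum_i g(q_i)\le\frac{18}{37}$. The second gives $\frac9{22}+\frac9{152}+\frac1{136}<0.48$. The third gives $\frac13+\frac1{10}+\frac1{18}=\frac{22}{45}$.
\end{proof}

\section{Proof of Lemmas~\ref{lem:hash} and~\ref{lem:core}}\label{sec:core}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Choose all values of all the maps independently and uniformly. For two distinct strings, the number of seeds on which they collide is binomial with mean $2^{n-b}=8L$. By Chernoff's inequality, it exceeds twice its mean with probability at most $e^{-8L/3}<4^{-L}$. There are fewer than $4^L$ pairs of strings, so some choice works for all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\omega\in\Omega$, and let $A_0\in\mathcal A$ contain $a=a(\omega)$. Define $D(\omega)$ to be the set of $a'\in A_0$ whose sequence of messages differs from that of $a$ and for which
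\[
h^b_{\sigma_t(\omega)}(M_t(a'))=h^b_{\sigma_t(\omega)}(M_t(a))
\]
holds at the \emph{first} index $t$ with $M_t(a')\ne M_t(a)$. This index depends only on $a$ and $a'$. So, conditioned on $a$, each $a'\in A_0$ belongs to $D(\omega)$ with probability at most $2^{1-b}$. Call $\omega$ exceptional if $|D(\omega)|\ge\tau|A_0|$. By Markov's inequality, this has probability at most $2^{1-b}/\tau$.

Now let $G$ be as in the statement, and suppose that $\omega_1,\omega_2\in G$ have different values of $M_t$. Every $\omega\in G$ differs in $M_t$ from $\omega_i$ for some $i\in\{1,2\}$. The two points have the same earlier messages, the same seed $\sigma_t$ and the same hash value. So $a(\omega)\in D(\omega_i)$. It follows that $|a(G)|\le|D(\omega_1)|+|D(\omega_2)|<2\tau|A_0|$.
\end{proof}

\section{Tower-type Bounds Suffice above $2-\sqrt2$}\label{sec:UB}

We prove Theorem~\ref{thm:UB}. By monotonicity we may assume that $\delta<2/3$. Since $\delta^2-4\delta+2<0$, we can fix $\lambda$ with
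\begin{equation}\label{eq:lambda}
0<\frac{2-3\delta}{2-\delta}<\lambda<2\delta-1<1 .
\end{equation}
Let $n$ be the size of the classes. Take $\eta$ small in terms of $k,\delta,\lambda$, and put $\epsilon=\eta^3p$.

\paragraph{Regularizing the auxiliary graphs.}
A \emph{box} is a product of distinct clusters. For $E\sub X_{[k]-i}$ and $Z\sub V_i$, let $\irr(E,Z)$ be the maximum of $\big|e(A,Z')-d(E,Z)|A||Z'|\big|$ over $A\sub E$ and $Z'\sub Z$, computed in $G_H^i$.

We first find a vertex partition $\VV$ refining $\VV_0$ and the classes, together with partitions $\EE_i$ of $X_{[k]-i}$ refining the boxes of $\VV$, such that for every $i$,
\begin{equation}\label{eq:irr}
\sum_{E\in\EE_i}\ \sum_{Z\in\VV,\ Z\sub V_i}\irr(E,Z)\le\epsilon n^k .
\end{equation}
This is the usual energy increment argument. Start with the coarsest admissible partitions. If~\eqref{eq:irr} fails for $i$, split the members of $\EE_i$ and $\VV$ by the sets attaining the maxima. Then refine every $\EE_j$ by the new boxes.

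By Cauchy--Schwarz, the mean square density of $G_H^i$ increases by at least $\epsilon^2$, and that of the other auxiliary graphs does not decrease. So the process stops within $k/\epsilon^2$ steps. If all partitions have at most $M$ parts before a step, they have at most $(M2^M)^k$ parts after it. Thus in the end they all have at most $M$ parts, where $k\le M\le\Ack_2(C'(p^{-2}+|\VV_0|))$ and $C'=C'(k,\delta)$.

Put $\theta=(\epsilon/M)^4$. If $n<\theta^{-3}$, the partition in which every cell is a singleton is $\reg\delta$-regular and small enough. So assume that $n\ge\theta^{-3}$.

\paragraph{The partition.}
Call $E\in\EE_i$ \emph{large} if $|E|\ge\epsilon n^{k-1}/M$, and call $Z\in\VV$ \emph{large} if $|Z|\ge\epsilon n/M$. A box $Q\sub X_{[k]-i}$ is \emph{active} if the union $Q'$ of its large parts satisfies $|Q'|\ge(1-\eta)|Q|$. For each $i$, the inactive boxes cover at most $\epsilon n^{k-1}/\eta$ tuples.

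Take $\PP^{(1)}=\VV$. Every box of at most $k-1$ clusters that is not active forms a single cell. This includes all boxes of at most $k-2$ clusters. Such cells give complete bipartite graphs, which are regular.

An active box $Q$ is divided at random, with one cell $F_E$ for each large part $E\sub Q$. Each tuple of $Q'$ is independently \emph{kept} with probability $\frac12-\eta$. The kept tuples of $E$ form a set $K_E$, which is put in $F_E$. Every other tuple of $Q$ independently chooses a cell, taking $F_E$ with probability $\rho_E=|E|/|Q'|$. Then $\mathbb E|F_E|=\rho_E|Q|$, and each tuple of $Q$ belongs to $F_E$ with probability at least $(\frac12+\eta)\rho_E$.

Consider the quantities $|K_E|$, $e(K_E,Z)/n$ and $|F_E\cap(A\times A')|$. Here $A'$ is a subset of one cluster of $Q$, and $A$ is a subset of the product of its other clusters. Each quantity is a sum of at most $n^{k-1}$ independent variables with values in $[0,1]$. As $k\ge3$, there are at most $M^5\,4^{n^{k-2}}$ of them. By Hoeffding's inequality, each deviates from its mean by more than $\theta n^{k-1}$ with probability at most $2\exp(-2\theta^2n^{k-1})$. Since $n\ge\theta^{-3}$, we may fix an outcome with no such deviation.

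Suppose that $A$ and $A'$ have relative size at least $\delta$. Then $\eta\rho_E|A||A'|\ge\eta\delta^2|E|\ge2\theta n^{k-1}$, so
\[
|F_E\cap(A\times A')|\ge\tfrac12\rho_E|A||A'|+\theta n^{k-1}\ge\frac12\cdot\frac{|F_E|}{|Q|}\,|A||A'| .
\]
Thus $\PP$ is $\reg\delta$-good. We also have $|F_E|=(1+O(\eta))|E|$ and $|K_E|=(\frac12+O(\eta))|F_E|$, with errors of either sign.

\paragraph{Changing the edges.}
Fix $i$. Call a pair $(E,Z)$ \emph{typical} if $E$ is a large part of an active box, $Z$ is large, $d=d(E,Z)\ge\eta p$, and $\irr(E,Z)\le\eta\,e(E,Z)$. By~\eqref{eq:irr}, the other pairs contain at most
\[
(2\epsilon+2\epsilon/\eta+\eta p)n^k=O(\eta)|H|
\]
edges. Every typical pair satisfies $\theta n^k\le\eta\,e(E,Z)$.

Define a new graph $H'$ as follows. For each typical pair $(E,Z)$, retain the edges of $G_H^i$ between $K_E$ and $Z$, and place a random graph of density $\lambda d$ between $F_E\sm K_E$ and $Z$. Include no other edges. By Hoeffding's inequality and a union bound over at most $4^{n^{k-1}}$ rectangles, we may assume that the number of random edges in every rectangle is within $\theta n^k$ of its mean.

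We have retained $(\frac12+O(\eta))|H|$ edges and placed at most $(\frac\lambda2+O(\eta))|H|$ random edges. So the number of changes is at most $(\frac{1+\lambda}2+O(\eta))|H|$. By~\eqref{eq:lambda}, this is less than $\delta|H|$.

It remains to check that $H'$ is $\reg\delta$-regular on $(F_E,Z)$ when $(E,Z)$ is typical, since all other pairs are empty. The density of $H'$ on this pair is $d(\frac{1+\lambda}2+O(\eta))$. Let $A\sub F_E$ and $Z'\sub Z$ have relative size at least $\delta$. Then $|A\sm K_E|\le(\frac1{2\delta}+O(\eta))|A|$. As $K_E\sub E$, the bound on $\irr(E,Z)$ gives
\[
d_{H'}(A,Z')\ge d\,\frac{|A\cap K_E|+\lambda|A\sm K_E|}{|A|}-O(\eta)d\ge d\Big(1-\frac{1-\lambda}{2\delta}-O(\eta)\Big).
\]
The inequality $1-\frac{1-\lambda}{2\delta}>\frac{1+\lambda}4$ is equivalent to $\lambda(2-\delta)>2-3\delta$, which holds by~\eqref{eq:lambda}. So for small $\eta$ the pair is $\reg\delta$-regular.

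Hence $\PP$ is a $\reg\delta$-regular partition of $H$. It has at most $2kM^k$ cells, which proves Theorem~\ref{thm:UB}. \qed

\end{document}
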